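\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On minimum feedback sets for Kautz digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the feedback number of the Kautz digraph $K(d,n)$ for all $d$ and $n$; the exact value was previously known for $n\leq 7$. For $n\geq 2$ it equals the largest number of disjoint cycles, so the Golomb--Lempel conjecture, proved by Mykkeltveit for de Bruijn digraphs, holds for Kautz digraphs as well. We also show that the generalized de Bruijn and Kautz digraphs of degree $d$ on $N$ vertices have feedback number asymptotic to $N/\log_d N$. Finally, we find the order of magnitude of the feedback numbers of the iterated line digraphs of any primitive digraph, and their precise asymptotics when the out-degree is constant.
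\end{abstract}

\maketitle

\section{Introduction}

A basic way to measure how far a digraph is from being acyclic is to count the vertices that have to be deleted in order to destroy all of its cycles. This number is hard to compute, and exact values are known for few families of digraphs.

\begin{definition}
A set of vertices of a digraph $D$ is a \textbf{feedback set} if it meets every directed cycle. The \textbf{feedback number} $\tau(D)$ is the smallest size of a feedback set. The largest number of pairwise vertex-disjoint directed cycles in $D$ is denoted by $\nu(D)$.
\end{definition}

One always has $\nu(D)\leq\tau(D)$, and the inequality is often strict.

The classical case of equality is the de Bruijn digraph $B(d,n)$. Its vertices are the words of length $n$ on $d$ letters, and each word of length $n+1$ gives an arc from its prefix to its suffix. The rotation classes of words, called \textbf{necklaces}, form disjoint cycles in $B(d,n)$, and there are
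\[
Z_d(n)=\frac1n\sum_{e\mid n}\varphi(n/e)\,d^e
\]
of them. S.\,Golomb conjectured in~\cite{Golomb} that no partition of the de Bruijn digraph into cycles has more parts, and A.\,Lempel~\cite{Lempel} made the stronger conjecture that there is a feedback set of this size. The latter was proved by J.\,Mykkeltveit.

\begin{theorem}[\cite{Mykk}]\label{thm:mykk}
One has $\tau(B(d,n))=\nu(B(d,n))=Z_d(n)$.
\end{theorem}

In combinatorics on words, feedback sets of $B(d,n)$ are known as unavoidable sets of constant length. Their minimum size was found asymptotically by M.-P.\,Sch\"utzenberger~\cite{Schutz}. Later J.-M.\,Champarnaud, G.\,Hansel and D.\,Perrin~\cite{CHP} gave a second proof of Theorem~\ref{thm:mykk}, based on Lyndon words.

The closest relatives of de Bruijn digraphs are the following ones, which are a standard model of interconnection networks.

\begin{definition}[\cite{Kautz}]
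A word is \textbf{proper} if no two adjacent letters in it are equal. The vertices of the \textbf{Kautz digraph} $K(d,n)$ are the proper words of length $n$ on $d+1$ letters. Each proper word of length $n+1$ gives an arc from its prefix to its suffix.
\end{definition}

\begin{problem}\label{prob:main}
Determine $\tau(K(d,n))$ for all $d$ and $n$.
\end{problem}

This problem was studied by J.-M.\,Xu, Y.-Z.\,Wu, J.\,Huang and C.\,Yang in~\cite{XWHY}. They solved it for $n\leq 7$, and for $n\geq 8$ they obtained the estimate
\[
\tau(K(d,n))=\frac{d^n}{n}+\frac{d^{n-1}}{n-1}+O(nd^{n-4}).
\]
To our knowledge this has not been improved. Note that the error term exceeds the main term when $d$ is fixed and $n$ is large.

Here we solve Problem~\ref{prob:main} completely. The digraph $K(d,1)$ is complete and has feedback number $d$, and for every $n\geq 2$ we prove that
\[
\tau(K(d,n))=\nu(K(d,n))=Z_d(n)+Z_d(n-1)-d.
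\]
The difference from the de Bruijn case is that a rotation of a proper word need not be proper. As a result, the natural partition of $K(d,n)$ into cycles involves necklaces of two lengths, $n$ and $n-1$, and one needs a single rule that selects exactly one vertex from each cycle of either kind. Our rule adapts that of~\cite{CHP}. The new point is to cut the necklaces of length $n-1$ according to the rule for length $n$.

We then turn to two larger classes of digraphs. The first consists of the generalized de Bruijn and Kautz digraphs of~\cite{II81,II83,RPK}, which exist for every number $N$ of vertices. We show that their feedback number is asymptotic to $N/\log_dN$. The second consists of the iterated line digraphs of a fixed digraph. Their feedback sets are the unavoidable sets in a shift of finite type, which were considered by G.-N.\,Han and D.\,Perrin~\cite{HP}. We determine the order of magnitude for every primitive digraph, and the leading constant when the out-degree or the in-degree is constant. We do not know the leading constant in general.

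Section~\ref{sec:prelim} collects the necessary facts about closed walks, line digraphs and Lyndon words. In Section~\ref{sec:words} we partition $K(d,n)$ into cycles and select a vertex on each of them. In Section~\ref{sec:main} we state the results and prove the exact formula. The asymptotic statements are proved in Section~\ref{sec:asympt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Closed walks}

All digraphs are finite. Loops and multiple arcs are allowed, and a loop counts as a cycle. The length of a walk is its number of arcs. Every closed walk of positive length contains a cycle, so it meets every feedback set. This gives a lower bound that does not require disjoint cycles.

\begin{lemma}\label{lem:trace}
Let $D$ be a digraph with adjacency matrix $M$. Then for every $m\geq 1$
\[
\tr M^m\leq m\cdot\tau(D)\cdot\max_x\,(M^m)_{xx}.
\]
\end{lemma}
\begin{proof}
Let $F$ be a minimum feedback set. The left-hand side counts closed walks of length $m$ with a marked starting point. Each of them is one of the at most $m$ rotations of a closed walk starting in $F$, and there are $\sum_{x\in F}(M^m)_{xx}$ closed walks of the latter kind.
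\end{proof}

\subsection{Iterated line digraphs}\label{sub:line}

Let $G$ be a digraph and $n\geq1$. The vertices of the \textbf{iterated line digraph} $L^nG$ are the walks of length $n$ in $G$, and each walk of length $n+1$ gives an arc from its prefix to its suffix. For example, $B(d,n)=L^nG$ when $G$ has one vertex and $d$ loops, and $K(d,n+1)=L^nK(d,1)$.

Closed walks of length $m$ in $L^nG$ correspond bijectively to two-sided infinite walks in $G$ of period $m$, and hence to closed walks of length $m$ in $G$. The vertices visited in $L^nG$ are the subwalks of length $n$ of the infinite walk. In the same way, a cycle in $K(d,n)$ gives a two-sided periodic proper word, whose factors of length $n$ are the vertices of the cycle.

The digraph $G$ is \textbf{primitive} if some power of its adjacency matrix $A$ has only positive entries. We use the Perron--Frobenius theorem in the following form.

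\begin{theorem}[see~\cite{Seneta}]\label{thm:pf}
Let $A$ be a nonnegative matrix with a positive power. Its spectral radius $\lambda$ is a simple eigenvalue. There are a positive row vector $\alpha$ and a positive column vector $\beta$ with $\alpha A=\lambda\alpha$, $A\beta=\lambda\beta$ and $\alpha\beta=1$, and for all $u,v$
\[
(A^j)_{uv}=(1+o(1))\,\lambda^j\beta_u\alpha_v\qquad\text{as } j\to\infty.
\]
\end{theorem}

In particular, $\tr A^j=(1+o(1))\lambda^j$, and the sum of the entries of $A^j$ is $O(\lambda^j)$.

\subsection{Lyndon words}

Fix a total order on the alphabet. For finite or right-infinite words $s$ and $t$ we write $s\prec t$ if there are a finite word $w$ and letters $a<b$ such that $s$ begins with $wa$ and $t$ begins with $wb$. This relation is preserved when arbitrary words are appended to $s$ and to $t$. If neither $s\prec t$ nor $t\prec s$ holds, then one of the two words is a prefix of the other. On words of the same length $\prec$ is the lexicographic order.

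\begin{definition}
A finite nonempty word $\ell$ is a \textbf{Lyndon word} if $\ell\prec s$ for every nonempty suffix $s\neq\ell$ of $\ell$.
\end{definition}

In particular, no such suffix $s$ is a prefix of $\ell$.

A \textbf{tail} of a one-sided or two-sided infinite word $z$ is a word of the form $z_kz_{k+1}\ldots$. The next lemma is well known (see~\cite{Duval}); we include the short proof.

\begin{lemma}\label{lem:duval}
Let $y=y_1y_2\ldots$ be an infinite word that has no tail $t$ with $t\prec y$. Then for every $n\geq1$ there is a Lyndon word $\ell$ with $|\ell|\leq n$ such that $y_1\ldots y_n$ is a prefix of $\ell^\infty=\ell\ell\ell\ldots$.
\end{lemma}
\begin{proof}
For $n=1$ take $\ell=y_1$. Suppose that $\ell$ works for $n$. Write $y_1\ldots y_n=\ell^iv$, where $i\geq 1$ and $va$ is a prefix of $\ell$ for some letter $a$. Put $b=y_{n+1}$.

If $b=a$, then $\ell$ works for $n+1$. If $b<a$, then a tail of $y$ begins with $vb\prec va$, which contradicts the assumption.

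Let $b>a$. We claim that $w=y_1\ldots y_{n+1}$ is itself a Lyndon word. Let $sb\neq w$ be a suffix of $w$. Then $sa$ is a prefix of a tail $t$ of $\ell^\infty$. As $\ell$ is a Lyndon word, either $t=\ell^\infty$ or $\ell^\infty\prec t$. Hence either $sa$ is a prefix of $\ell^\infty$ or $\ell^\infty\prec sa$, and in both cases $\ell^\infty\prec sb$. Since $|sb|\leq n$ and $w$ agrees with $\ell^\infty$ in the first $n$ letters, we get $w\prec sb$.
\end{proof}

\section{Combinatorics of proper words}\label{sec:words}

In this section $d\geq1$ and $n\geq2$ are fixed, and the alphabet has $d+1$ letters.

\subsection{A cyclic action on the vertices}

Call a proper word \textbf{cyclically proper} if its first and last letters are different. Rotations preserve this property. A word of length one is never cyclically proper.

\begin{definition}
The \textbf{core} of a vertex $x=x_1\ldots x_n$ of $K(d,n)$ is the word
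\[
\bar x=\begin{cases}
x_1x_2\ldots x_n, & \text{if } x_1\neq x_n,\\
x_2\ldots x_n, & \text{if } x_1=x_n.
\end{cases}
\]
\end{definition}

In the second case $x_2\neq x_1=x_n$, so the core is always cyclically proper. In that case $x$ is recovered by writing the last letter of $\bar x$ in front of $\bar x$. Thus $x\mapsto\bar x$ is a bijection from the vertices of $K(d,n)$ to the cyclically proper words of lengths $n$ and $n-1$.

Under this bijection the rotation of cores by one letter becomes the permutation
\[
\sigma(x)=\begin{cases}
x_2\ldots x_nx_1, & \text{if } x_1\neq x_n,\\
x_2\ldots x_nx_2, & \text{if } x_1=x_n.
\end{cases}
\]
In both cases there is an arc from $x$ to $\sigma(x)$. Therefore the orbits of $\sigma$ are pairwise disjoint cycles of $K(d,n)$.

\begin{lemma}\label{lem:count}
The permutation $\sigma$ has exactly $Z_d(n)+Z_d(n-1)-d$ orbits.
\end{lemma}
\begin{proof}
Let $c_m$ be the number of rotation classes of cyclically proper words of length $m$. The number of orbits is $c_n+c_{n-1}$.

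The adjacency matrix of $K(d,1)$ has the eigenvalue $d$ once and the eigenvalue $-1$ with multiplicity $d$. Hence there are $d^e+(-1)^ed$ cyclically proper words of length $e$. The cyclically proper words of length $m$ fixed by the rotation by $i$ letters are the powers of those of length $\gcd(i,m)$. By Burnside's lemma,
\[
c_m=\frac1m\sum_{i=1}^{m}\Bigl(d^{\gcd(i,m)}+(-1)^{\gcd(i,m)}d\Bigr)
=Z_d(m)+\frac dm\sum_{i=1}^m(-1)^{\gcd(i,m)}.
\]
For odd $m$ the last sum equals $-m$. For even $m$ it vanishes, because $\gcd(i,m)$ has the same parity as $i$. Exactly one of the numbers $n$ and $n-1$ is odd, and the lemma follows.
\end{proof}

\subsection{Roots and distinguished vertices}

We now select a vertex in each orbit.

\begin{definition}
An \textbf{$n$-root} of a finite or right-infinite word $w$ is a Lyndon word $\ell$ with $|\ell|\leq n$ such that $\ell^{\lfloor n/|\ell|\rfloor}$ is a prefix of $w$.
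\end{definition}

We stress that the exponent depends on $n$ and not on the length of $w$. All $n$-roots of $w$ are prefixes of $w$, so if there are any, then there is a unique shortest one.

\begin{definition}\label{def:dist}
Consider an orbit of $\sigma$, and let $w$ be the lexicographically least core of a vertex in it. Suppose that $w$ has an $n$-root. Let $\ell$ be the shortest one, and write
\[
w=\ell^iv,\qquad i=\lfloor n/|\ell|\rfloor.
\]
The vertex with core $v\ell^i$ is called \textbf{distinguished}. The set of all distinguished vertices is denoted by $F(d,n)$.
\end{definition}

By construction, each orbit contains at most one distinguished vertex. We will see that it contains exactly one. For cores of length $n$ this is the choice of representatives made in~\cite{CHP}.

\begin{example}\label{ex:k24}
Let $d=2$ and $n=4$, with letters $a<b<c$. There are eight orbits:
\[
\begin{array}{l|cccccc|cc}
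w & abab & abac & abcb & acac & acbc & bcbc & abc & acb\\
\ell & ab & abac & abc & ac & acb & bc & abc & acb\\
\hline
\text{distinguished vertex} & abab & abac & babc & acac & cacb & bcbc & cabc & bacb
\end{array}
\]
\end{example}

The following lemma lets us recognize distinguished vertices inside an infinite word. Its proof follows the argument of~\cite{CHP}. What matters for us is that the length of $v$ is allowed to vary.

\begin{lemma}\label{lem:key}
Let $z$ be a two-sided infinite word whose lexicographically least tail is $y=z_1z_2\ldots$. Then $y$ has an $n$-root. Let $\ell$ be the shortest one and put $i=\lfloor n/|\ell|\rfloor$. For any $0\leq r<|\ell|$, let $v=z_{1-r}\ldots z_0$ be the word formed by the $r$ letters preceding $y$. Then
\begin{enumerate}
\item $\ell^iv$ is lexicographically least among its rotations;
\item $\ell$ is the shortest $n$-root of $\ell^iv$.
\end{enumerate}
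\end{lemma}
\begin{proof}
The Lyndon word provided by Lemma~\ref{lem:duval} is an $n$-root of $y$.

We first show that
\begin{equation}\label{eq:suffix}
\ell\prec s\qquad\text{for every nonempty suffix $s$ of $v$}.
\end{equation}
The word $sy$ is a tail of $z$, and $y$ begins with $\ell$, so $s\prec\ell$ is impossible. As $|s|<|\ell|$, the only other alternative to~\eqref{eq:suffix} is that $\ell=st$ with $t$ nonempty. In this case $\ell\prec t$, because $\ell$ is a Lyndon word. Hence $s\ell\prec st=\ell$, and so $sy\prec y$, a contradiction.

Consider a nontrivial rotation of $\ell^iv$. If it starts in $v$, then it begins with a nonempty suffix $s$ of $v$. If it starts in a copy of $\ell$, but not at the first letter of that copy, then it begins with a nonempty suffix $s\neq\ell$ of $\ell$. In both cases $\ell\prec s$, so the rotation is larger than $\ell^iv$. The remaining rotations are $\ell^jv\ell^{i-j}$ with $1\leq j<i$. If $v$ is empty, they are equal to $\ell^iv$. Otherwise~\eqref{eq:suffix} gives $\ell^{j+1}\prec\ell^jv$, and they are larger than $\ell^iv$. This proves~(1).

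Clearly $\ell$ is an $n$-root of $\ell^iv$. Suppose that $k$ is a shorter one, so that $k^{\lfloor n/|k|\rfloor}$ is a prefix of $\ell^iv$. By the choice of $\ell$ this power is not a prefix of $y$, and therefore it is longer than $\ell^i$. It follows that $\ell$ is a prefix of $k^\infty$. Writing $\ell=ks$, we see that the nonempty suffix $s$ is also a prefix of $k^\infty$, and hence of $\ell$. This is impossible for a Lyndon word, which proves~(2).
\end{proof}

\section{Feedback sets for Kautz digraphs}\label{sec:main}

\subsection{Statement of the results}

Our main theorem solves Problem~\ref{prob:main}.

\begin{theorem}\label{thm:kautz}
For all $d\geq1$ and $n\geq2$ the set $F(d,n)$ is a minimum feedback set of $K(d,n)$, and
\[
\tau(K(d,n))=\nu(K(d,n))=Z_d(n)+Z_d(n-1)-d.
\]
\end{theorem}

\begin{example}
For $d=2$ the values are as follows.
\[
\begin{array}{c|ccccccccc}
n & 2&3&4&5&6&7&8&9&10\\
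\hline
\tau(K(2,n)) & 3&5&8&12&20&32&54&94&166
\end{array}
\]
The case $n=4$ can be checked directly. Suppose that a periodic proper word avoids the eight distinguished vertices of Example~\ref{ex:k24}. It contains neither $abc$ nor $acb$, since all their proper left extensions are distinguished. It does not contain $aba$, since both proper right extensions are distinguished. Thus every $a$ is followed by $cac$, which is excluded. So the letter $a$ does not occur, and the word contains $bcbc$, a contradiction.
\end{example}

The digraph $K(d,n+1)$ is the line digraph of $K(d,n)$. A set of arcs meets all cycles of a digraph if and only if it meets all closed walks of positive length, that is, if and only if it is a feedback set of the line digraph. This settles the arc version of the problem.

\begin{corollary}
For all $d,n\geq1$ the smallest number of arcs whose removal makes $K(d,n)$ acyclic is $Z_d(n+1)+Z_d(n)-d$.
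\end{corollary}

Next we allow an arbitrary number of vertices. Let $q=\pm d$ and $b\in\ZZ$. Denote by $D(q,b,N)$ the digraph with vertex set $\ZZ/N\ZZ$ and arcs
\[
x\longrightarrow qx+b+a,\qquad a=0,1,\ldots,d-1.
\]
Then $D(d,0,N)$ is the \textbf{generalized de Bruijn digraph} of~\cite{II81,RPK}, and $D(-d,-d,N)$ is the \textbf{generalized Kautz digraph} of~\cite{II83}.

\begin{theorem}\label{thm:general}
Fix $d\geq2$. For $q=\pm d$ and any $b\in\ZZ$ one has, as $N\to\infty$,
\[
\tau(D(q,b,N))=\frac{N}{\log_dN}\left(1+O\Bigl(\frac{\log\log N}{\log N}\Bigr)\right).
\]
The implied constant depends only on $d$.
\end{theorem}

The last theorem concerns iterated line digraphs. For a positive vector $\gamma$ put
\[
\rho(\gamma)=\frac{\sum_v\gamma_v}{\max_v\gamma_v}.
\]

\begin{theorem}\label{thm:line}
Let $G$ be a primitive digraph with adjacency matrix $A$. Let $\lambda,\alpha,\beta$ be as in Theorem~\ref{thm:pf}, and assume that $\lambda>1$. Then
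\[
\sup_{j\geq0}\frac{\lambda^j}{\max_{u,v}(A^j)_{uv}}
\leq\liminf_{n\to\infty}\frac{n\,\tau(L^nG)}{\lambda^n}
\leq\limsup_{n\to\infty}\frac{n\,\tau(L^nG)}{\lambda^n}
\leq\min\{\rho(\alpha),\rho(\beta)\}.
\]
In particular, $\tau(L^nG)$ has order $\lambda^n/n$.
\end{theorem}

\begin{corollary}\label{cor:outreg}
Let $G$ be a primitive digraph in which every vertex has out-degree $d\geq2$, and let $\pi$ be the stationary distribution of the simple random walk on $G$. Then
\[
\tau(L^nG)=(1+o(1))\,\frac{d^n}{n\,\max_v\pi_v}.
\]
\end{corollary}
\begin{proof}
Here $\lambda=d$, and one can take $\beta$ to be the all-ones vector and $\alpha=\pi$. Then $\rho(\alpha)=1/\max_v\pi_v$. By Theorem~\ref{thm:pf}, the ratio $\lambda^j/\max_{u,v}(A^j)_{uv}$ tends to the same number as $j\to\infty$.
\end{proof}

Reversing all arcs gives the corresponding statement for constant in-degree.

\begin{example}
Let $A=\left(\begin{smallmatrix}1&1\\2&0\end{smallmatrix}\right)$. Then $\pi=(2/3,1/3)$, so $\tau(L^nG)$ is asymptotic to $\frac32\cdot 2^n/n$. The digraph $L^nG$ has $2^{n+1}$ vertices. Hence a minimum feedback set contains a proportion of about $3/(4n)$ of them, whereas for de Bruijn and Kautz digraphs the proportion is about $1/n$.
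\end{example}

\begin{remark}
For a general primitive digraph we do not know whether $n\tau(L^nG)/\lambda^n$ has a limit.
\end{remark}

\subsection{The exact formula}

It remains to check that no cycle avoids the distinguished vertices.

\begin{proposition}\label{prop:feedback}
Every cycle of $K(d,n)$ contains a distinguished vertex.
\end{proposition}
\begin{proof}
A cycle gives a two-sided periodic proper word $z$, all of whose factors of length $n$ are vertices of the cycle. The word $z$ has finitely many different tails. We number its letters so that the least tail is $y=z_1z_2\ldots$.

Let $\ell$ be the shortest $n$-root of $y$, and write $n=i|\ell|+r$ with $0\leq r<|\ell|$. Consider the vertex
\[
x=z_{1-r}\ldots z_0\,\ell^i
\]
of our cycle. We claim that it is distinguished.

\emph{Case 1: $x_1\neq x_n$.} Then $\bar x=v\ell^i$, where $v$ consists of the $r$ letters preceding $y$.

\emph{Case 2: $x_1=x_n$.} Let us check that $r\geq1$. Otherwise $x=\ell^i$, so the first and last letters of $\ell$ coincide. For a Lyndon word this forces $|\ell|=1$. Then $x$ is not proper, since $n\geq 2$. Thus $r\geq1$, and $\bar x=v\ell^i$, where $v$ consists of the $r-1$ letters preceding $y$.

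In both cases Lemma~\ref{lem:key} applies to $v$. It shows that $\ell^iv$ is the least core in the orbit of $x$ and that $\ell$ is its shortest $n$-root. By Definition~\ref{def:dist}, the vertex with core $v\ell^i$ is distinguished, and this vertex is $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kautz}]
Let $c$ be the number of orbits of $\sigma$. The orbits are disjoint cycles, and each of them contains at most one distinguished vertex. Together with Proposition~\ref{prop:feedback} this gives
\[
c\leq\nu(K(d,n))\leq\tau(K(d,n))\leq|F(d,n)|\leq c.
\]
The number $c$ was computed in Lemma~\ref{lem:count}.
\end{proof}

\section{Asymptotics}\label{sec:asympt}

In both remaining theorems the lower bound comes from Lemma~\ref{lem:trace}. The upper bounds need two different constructions.

\subsection{Digraphs with an arbitrary number of vertices}

We regard $D(q,b,N)$ as a discretization of the multiplication by $q$ on the circle. After a few vertices are deleted, this gives a map to a de Bruijn digraph.

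\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $D=D(q,b,N)$, let $M$ be its adjacency matrix, and assume that $N$ is large.

\emph{Lower bound.} The walks of length $m$ from a vertex $x$ correspond to the sequences $(a_0,\ldots,a_{m-1})\in\{0,\ldots,d-1\}^m$. The endpoint of such a walk is
\[
q^mx+b(1+q+\dots+q^{m-1})+\sum_{j=0}^{m-1}a_jq^j \pmod N.
\]
The $d^m$ integers $\sum a_jq^j$ are distinct, because the digits $a_j$ are recovered one by one by reducing modulo $d$. The largest and the smallest of these integers differ by $(d-1)(1+d+\dots+d^{m-1})=d^m-1$, so they are consecutive. Putting $t=d^m/N$, we obtain
\[
t-1\leq(M^m)_{xx}\leq t+1\qquad\text{for all } x.
\]
Lemma~\ref{lem:trace} now gives
\[
\tau(D)\geq\frac Nm\cdot\frac{t-1}{t+1}.
\]
Take the least $m$ with $t\geq\log N$. Then $m=\log_dN+O(\log\log N)$, and the lower bound follows.

\emph{Upper bound.} Define $\theta:\ZZ/N\ZZ\to\RR/\ZZ$ by
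\[
\theta(x)=\frac1N\Bigl(x+\frac{b}{q-1}\Bigr).
\]
The points $\theta(x)$ are equally spaced, and for an arc from $x$ to $y=qx+b+a$ we have
\begin{equation}\label{eq:theta}
\theta(y)=q\,\theta(x)+\frac aN.
\end{equation}

Let $k$ be the largest integer with $d^k\leq N/\log^2N$, so that $k=\log_dN+O(\log\log N)$. By an interval of level $j$ we mean a connected component of the complement of $d^{-j}\ZZ/\ZZ$ in $\RR/\ZZ$. The multiplication by $q$ is injective on every interval of level $1$, and for $j\geq 2$ it maps every interval of level $j$ onto an interval of level $j-1$.

Use the $d$ intervals of level $1$ as an alphabet. To an interval $I$ of level $k$ assign the word $\omega(I)$ of length $k$ whose $j$-th letter is the interval of level $1$ containing $q^{j-1}I$. An interval is determined by its image under $q$ and by the interval of level $1$ containing it. Hence, by induction on $k$, the map $\omega$ is injective.

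Let $E$ be the set of vertices $x$ such that $\theta(x)$ is at distance at most $d/N$ from $d^{-k}\ZZ/\ZZ$. Then $|E|\leq(2d+1)d^k$. For $x\notin E$ put $f(x)=\omega(I)$, where $I$ is the interval of level $k$ containing $\theta(x)$. Every word has at most $N/d^k+1$ preimages under $f$.

Consider an arc from $x$ to $y$ with $x,y\notin E$. By~\eqref{eq:theta}, the points $q\theta(x)$ and $\theta(y)$ lie in the same interval of level $k$. So the last $k-1$ letters of $f(x)$ are the first $k-1$ letters of $f(y)$. This means that $f$ sends every cycle of $D$ avoiding $E$ to a closed walk in $B(d,k)$.

Let $F$ be a minimum feedback set of $B(d,k)$. Then $E\cup f^{-1}(F)$ is a feedback set of $D$. By Theorem~\ref{thm:mykk} we have $|F|=Z_d(k)=d^k/k+O(d^{k/2})$, and therefore
\[
\tau(D)\leq(2d+1)d^k+\Bigl(\frac N{d^k}+1\Bigr)Z_d(k)=\frac Nk+O\Bigl(\frac N{\log^2N}\Bigr).
\]
This is the required upper bound.
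\end{proof}

\subsection{Iterated line digraphs}

We keep the notation of Theorem~\ref{thm:line}; implied constants may depend on $G$. Fix a vertex $u$ of $G$, and put
\[
p=\alpha_u\beta_u,\qquad k=\lceil4\log_\lambda n\rceil.
\]
For a walk $w$ of length $n$, let $\delta(w)$ be the number of different walks of length $k$ that start at $u$ and occur as subwalks of $w$.

\begin{lemma}\label{lem:typical}
For every fixed $0<\varepsilon<1$, the number of walks $w$ of length $n$ with $\delta(w)<(1-\varepsilon)pn-k$ is $o(\lambda^n/n)$.
\end{lemma}
\begin{proof}
Such a walk $w=e_1\ldots e_n$ either contains the same subwalk of length $k$ at two positions, or has fewer than $(1-\varepsilon)pn$ indices $j$ for which $e_j$ leaves $u$.

In the first case there are $0\leq g<h\leq n-k$ with $e_{g+s}=e_{h+s}$ for $s=1,\ldots,k$. Given $g$ and $h$, the arcs $e_{h+1},\ldots,e_{h+k}$ are determined successively by the earlier ones. So $w$ is determined by its first $h$ and its last $n-h-k$ arcs. The number of these walks is $O(n^2\lambda^{n-k})=O(\lambda^n/n^2)$.

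For the second case, let $A_t$ be obtained from $A$ by multiplying the row of $u$ by $\exp(-t)$, and let $\lambda(t)$ be its spectral radius. Since it is a simple eigenvalue, it is differentiable in $t$, and
\[
\lambda'(0)=\alpha\,\frac{dA_t}{dt}\Big|_{t=0}\,\beta=-\alpha_u(A\beta)_u=-\lambda p.
\]
Hence we can fix a small $t>0$ with $\exp(t(1-\varepsilon)p)\,\lambda(t)<\lambda$. The sum of the entries of $A_t^n$ is $O(\lambda(t)^n)$, and each walk of the second kind contributes at least $\exp(-t(1-\varepsilon)pn)$ to this sum. Thus the number of these walks is exponentially smaller than $\lambda^n$.
\end{proof}

The construction below orders short subwalks at random and looks for the least one. This device is familiar from the winnowing algorithm of~\cite{SWA}. We obtain a better constant by comparing only the subwalks that start at a suitable vertex.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
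\emph{Lower bound.} Fix $j\geq0$, put $m=n+j$, and let $M$ be the adjacency matrix of $L^nG$. By the correspondence of Section~\ref{sub:line},
\[
\tr M^m=\tr A^m=(1+o(1))\lambda^{n+j}.
\]
A closed walk of length $m$ in $L^nG$ starting at a vertex $w$ is the same as a walk of length $j$ in $G$ from the end of $w$ to the beginning of $w$. Hence $(M^m)_{ww}\leq\max_{u,v}(A^j)_{uv}$, and Lemma~\ref{lem:trace} gives
\[
\tau(L^nG)\geq(1+o(1))\,\frac{\lambda^n}{n}\cdot\frac{\lambda^j}{\max_{u,v}(A^j)_{uv}}.
\]

\emph{Upper bound.} Choose $u$ so that $\alpha_u$ is maximal, fix $0<\varepsilon<1$, and let $n$ be large. Choose uniformly at random a total order on the walks of length $k$ that start at $u$. Let $F$ consist of the following walks $w$ of length $n$:
\begin{itemize}
\item those with $\delta(w)<(1-\varepsilon)pn-k$;
\item those that start at $u$ and whose first $k$ arcs form the least of all subwalks of $w$ of length $k$ starting at $u$.
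\end{itemize}

We check that $F$ is a feedback set. A cycle of $L^nG$ gives a two-sided periodic walk in $G$. If this walk avoids $u$, then all of its subwalks of length $n$ have $\delta=0$ and belong to $F$. Otherwise take an occurrence of its least subwalk of length $k$ starting at $u$. The subwalk of length $n$ that begins at the same position belongs to $F$.

By Lemma~\ref{lem:typical} there are $o(\lambda^n/n)$ walks of the first kind. Any other walk $w$ starting at $u$ belongs to $F$ with probability $1/\delta(w)$. By Theorem~\ref{thm:pf}, the number of walks of length $n$ starting at $u$ is $(1+o(1))\lambda^n\beta_u\sum_v\alpha_v$. Therefore the expected size of $F$ is at most
\[
o\Bigl(\frac{\lambda^n}{n}\Bigr)+(1+o(1))\,\frac{\lambda^n\beta_u\sum_v\alpha_v}{(1-\varepsilon)\alpha_u\beta_un-k}
=\Bigl(\frac{\rho(\alpha)}{1-\varepsilon}+o(1)\Bigr)\frac{\lambda^n}{n}.
\]
Some order gives a set $F$ that is no larger. As $\varepsilon$ is arbitrary, the upper limit in the theorem is at most $\rho(\alpha)$.

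Reversing all arcs of $G$ does not change $\tau(L^nG)$, and it interchanges $\alpha$ and $\beta$. Hence the upper limit is also at most $\rho(\beta)$.
\end{proof}

\end{document}
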